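\documentclass[aps,prl,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}

\title{Large Deviations of Coherences in the Open Quantum Symmetric Simple Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any finite block of the matrix of two-point functions obeys a large deviation principle in the steady state of the open quantum symmetric simple exclusion process, and we determine the rate function for deviations of every size. It is given by a variational formula involving overlaps of Gaussian states. For a block of lattice sites it is an elementary function of a few determinants. The proof assumes nothing about the scaling or the locality of the cumulants, and the known series of free cumulants is recovered as a Taylor expansion. We also find a variant of the noise with the same rate function, for which the whole steady measure has a product form at every finite size.
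\end{abstract}

\maketitle

{\bf Introduction.--} Out of equilibrium, the role of the free energy is played by a large deviation function. Its exact computation for the symmetric simple exclusion process (SSEP)~\cite{DLS} became a benchmark for the macroscopic fluctuation theory~\cite{MFT}. A quantum version of that theory needs the analogous function for coherences.

The natural test case is the open quantum SSEP of Bernard and Jin~\cite{BJ19}. They found that cyclic cumulants of $N$ two-point functions scale as $L^{1-N}$ on a chain of $L$ sites. From this they inferred a large deviation principle, whose generating function can be computed order by order. Their recursion was solved under a locality conjecture in Ref.~\cite{BJ21}, which asks for a variational principle for the rate function. The coefficients were then identified as free cumulants~\cite{Biane,HB23}. This has led to large deviation functions for densities and currents~\cite{BBBH,QSSIP,Albert} and to a continuum formulation~\cite{B26}; see Ref.~\cite{BB} for a review. For coherences, these results concern cumulants of fixed order. Such cumulants do not control probabilities of order $e^{-L}$, which involve moments of order $L$. To our knowledge the principle has not been proved, and its rate function has not been found.

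Here we prove the principle and give the rate function, for any finite number of orbitals and arbitrary reservoir rates. Complete proofs are in the Supplemental Material.

\medskip
{\bf The open quantum SSEP.--} We label the sites $1,\dots,L$. Fermions hop with Hamiltonian increments $dH=\sum_{k=1}^{L-1}(c^\dag_{k+1}c_k\,dW^k+{\rm h.c.})$, where the $W^k$ are independent complex Brownian motions with $dW^kd\overline W^k=dt$. The end sites relax at fixed rates $\gamma_a,\gamma_b>0$ towards densities $n_a,n_b$. The matrix $G_{ij}=\Tr(\rho\,c_j^\dag c_i)$ obeys the closed equation~\cite{BJ19}
\beq\label{eq:sde}
dG=-i[dh,G]-\tfrac12[dh,[dh,G]]-\tfrac12\{\Gamma,G\}\,dt+(\gamma_an_aE_{11}+\gamma_bn_bE_{LL})\,dt .
\eeq
Here the $E_{ij}$ are matrix units, $dh=\sum_k(E_{k+1,k}\,dW^k+{\rm h.c.})$ and $\Gamma=\gamma_aE_{11}+\gamma_bE_{LL}$. The map $G\to n_a+(n_b-n_a)G$ reduces the problem to $n_a=0$, $n_b=1$, which we assume from now on. The steady law of $G$ is unique and is supported on $0\le G\le1$.

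\medskip
{\bf The steady state: large deviations of coherences.--} Choose $r$ orthonormal orbitals and arrange them as the columns of an $L\times r$ matrix $v$. Their occupations and mutual coherences form the block $v^\dag Gv$. Let $P_k$ be the projector on the sites $j>k$.

Our first result is a determinant formula. For fixed $r$ and any Hermitian $r\times r$ matrix $B<1$, the steady state satisfies
\beq\label{eq:det}
\log\E\,\det(1-B\,v^\dag Gv)^{-L}=-\sum_{k=0}^{L}\log\det(1-B\,v^\dag P_kv)+o(L),
\eeq
uniformly in $v$. The matrix $B$ need not be small, and the orbitals need not be smooth.

The second result is the large deviation principle. Suppose that $v^\dag P_{\lfloor xL\rfloor}v\to\Pi(x)$ for almost every $x\in[0,1]$ as $L\to\infty$. Suppose also that $\Pi(0^+)=1$ and $\Pi(1^-)=0$, so that no weight escapes to the ends. Then $v^\dag Gv$ obeys a large deviation principle on $\{0\le g\le1\}$ with speed $L$,
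\beq\label{eq:ldp}
{\rm Prob}(v^\dag Gv\simeq g)\asymp e^{-LI(g)},\qquad
I(g)=\sup_{0<Y<1}\int_0^1dx\,\log\frac{d(Y,\Pi(x))}{d(Y,g)} .
\eeq
The supremum runs over Hermitian $r\times r$ matrices, and
\[ d(Y,g)=\det[(1-Y)(1-g)+Yg] \]
is the overlap $\Tr(\rho_Y\rho_g)$ of the Gaussian states with two-point functions $Y$ and $g$.

For lattice sites the supremum can be evaluated. Let $g=(G_{i_pi_q})_{p,q\le r}$, with $i_1<\dots<i_r$ and $i_q/L\to x_q\in(0,1)$. The limits $x_q$ may coincide. For $0<g<1$,
\beq\label{eq:sites}
I(g)=-\log w_0-\sum_{q=1}^rx_q\log\frac{w_q}{w_{q-1}}+\sum_{q=1}^r\big(x_q\log x_q+(1-x_q)\log(1-x_q)\big),
\qquad w_q=|\det(g-P_q)| ,
\eeq
where $P_q$ now projects on the last $r-q$ of these sites. Thus $w_q$ is the quantum probability of finding the first $q$ of them full and the others empty. For two sites at $x\le y$,
\[
I(g)=(y-x)\log\big(g_{11}(1-g_{22})+|g_{12}|^2\big)-y\log\det g-(1-x)\log\det(1-g)+{\rm const}.
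\]
Near the minimum $g={\rm diag}(x,y)$, the coherence costs $|g_{12}|^2/[x(1-y)]$. This agrees with the variance $x(1-y)/L$ of Ref.~\cite{BJ19}. For three sites, the term of (\ref{eq:sites}) in $g_{12}g_{23}g_{31}$ likewise matches the loop value $x(1-2y)(1-z)$.

We can now construct the generating function of Ref.~\cite{BJ19}. Take $A_{ij}=A(i/L,j/L)$ with $A(x,y)=\psi(x)\sA\psi(y)^\dag$. Here $\psi$ is a row of $r$ continuous orthonormal functions on $[0,1]$, and $\sA$ is any Hermitian matrix. Then
\beq\label{eq:F}
\mathfrak F(A)=\lim_{L\to\infty}\frac1L\log\E\,e^{\Tr(AG)}=\max_{0\le g\le1}\big(\Tr(\sA g)-I(g)\big),\qquad \Pi(x)=\int_x^1dx'\,\psi(x')^\dag\psi(x') .
\eeq
For small $\sA$ this function is analytic, with the convergent expansion
\beq\label{eq:series}
\mathfrak F(A)=\sum_{N\ge1}\frac1N\int_{[0,1]^N}d^Nx\ g_N(x_1,\dots,x_N)\,A(x_1,x_2)\cdots A(x_N,x_1).
\eeq
The coefficient $g_N$ is the free cumulant of the indicator functions of $[0,x_1],\dots,[0,x_N]$ under Lebesgue measure. These are the loop values of Refs.~\cite{BJ19,Biane,HB23}. The rank one series appears in Ref.~\cite{BBBH}.

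\medskip
{\bf Sketch of proof.--} Running (\ref{eq:sde}) backwards turns $v$ into a set of wave packets which diffuse and are absorbed at the ends. The block $v^\dag Gv$ has the law of the weight absorbed on the right. Let $V_k$ be the $r\times r$ matrix of weight lying to the right of site $k$, absorbed weight included. Initially $V_k=v^\dag P_kv$, and at large time all the $V_k$ have the same limit. Formula (\ref{eq:det}) would therefore be exact, with exponent $L+1$, if $\prod_k\det(1-BV_k)^{-1}$ were a martingale. After a local correction, it fails to be one only by terms cubic in the weights on single sites.

These terms are harmless while the packets are spread out. However, a finite weight can gather on a few sites at a cost $e^{-O(L)}$, which is the scale of interest. Such concentration produces singular large deviation paths in the related Kipnis--Marchioro--Presutti model~\cite{Heydecker}. We handle it by changing the test function inside each lump of weight, while keeping its values on both sides of the lump. We then average this change over many length scales. The outcome is a supermartingale and a submartingale whose logarithms differ from the original one by an arbitrarily small multiple of $L$.

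\medskip
{\bf Connecting to the harmonic process.--} The product above is an exact martingale for a different noise. Replace each $W^k$ by a Poisson stream of two-site unitaries, which transfer a fermion with probability $s$ and a uniform phase. Give them the intensity $ds/s$ on $(0,1)$. Mix each end site in the same way with fresh reservoir modes. The mean transfer rate is $\int_0^1s\,ds/s=1$, so the averaged occupations still follow the SSEP.

Our third result is that, for every $L$, this kicked chain has the steady density
\beq\label{eq:exact}
p(G)\propto\prod_{k=1}^{L-1}\frac1{|\det(G-P_k)|},\qquad0<G<1,
\eeq
with respect to Lebesgue measure on Hermitian matrices. It is characterised by
\beq\label{eq:MK}
\E\,\det(1-AG)^{-(L+1)}=\prod_{k=0}^L\det(1-AP_k)^{-1},\qquad A<1.
\eeq
Hence (\ref{eq:ldp})--(\ref{eq:series}) hold for the kicked chain too. Expanding (\ref{eq:MK}) gives, for distinct sites and every permutation $\sigma$ of $N$ points,
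\beq\label{eq:mom}
\sum_{\pi\in S_N}(L+1)^{\#(\sigma^{-1}\pi)}\ \E\prod_{p=1}^NG_{i_pi_{\pi(p)}}=\prod_{\text{cycles $c$ of }\sigma}\ \min_{p\in c}\,i_p ,
\eeq
where $\#$ counts cycles. This is a finite size version of the free cumulant formula, valid for any number of loops.

The intensity $ds/s$ is borrowed from the classical harmonic process~\cite{FGK}, whose steady state is a mixture over ordered uniform variables~\cite{Carinci}. The law (\ref{eq:exact}) is a matrix analogue of these order statistics. For $A$ of rank one, (\ref{eq:MK}) is the classical identity for Dirichlet averages~\cite{CR}. In the variable $G/(1-G)$, the law belongs to the beta-Riesz family of multivariate statistics~\cite{Riesz}.

\medskip
{\bf Discussion.--} The coherences of the open quantum SSEP have an explicit rate function. It does not depend on the reservoir rates, and it is shared by two different microscopic noises. It is thus a concrete target for a quantum fluctuation theory.

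The results have three limits. The number $r$ is fixed, so macroscopic deviations of the spectrum or of the entanglement entropy are not covered. For Brownian noise, we obtain the $g_N$ as Taylor coefficients of $\mathfrak F$, but we do not prove that each rescaled cumulant converges to them. Finally, (\ref{eq:exact})--(\ref{eq:mom}) are claimed only for the kicked chain.

\newpage
\setcounter{secnumdepth}{1}
\begin{center}{\Large\bf Supplemental Material}\end{center}

\section{The dual process}

Let $R_{t,t'}$ be the propagator of $dR=(-i\,dh-\frac12dh^2-\frac12\Gamma dt)R$. The solution of (\ref{eq:sde}) is
\[ G_t=R_{t,0}G_0R_{t,0}^\dag+\gamma_b\int_0^tdt'\,R_{t,t'}E_{LL}R_{t,t'}^\dag . \]
By time reversal of the noise, the process $t'\mapsto R^\dag_{t,t-t'}v$ has the law of the solution of
\[ dv=(i\,dh-\tfrac12dh^2-\tfrac12\Gamma dt)\,v \]
started at $v$. Let $v_j$ be the rows of this solution, and set
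\[
m_j=v_j^\dag v_j,\qquad\mu_j=\Tr\,m_j,\qquad X_t=\gamma_b\int_0^tm_L\,dt',\qquad V_k=X_t+\sum_{j>k}m_j .
\]
Then $v^\dag G_tv$ has the law of $v(t)^\dag G_0v(t)+X_t$, and $1\ge V_0\ge\dots\ge V_L\ge0$. It\^o's formula gives $dV_0=-\gamma_am_1dt$, $dV_L=\gamma_bm_Ldt$ and, for $0<k<L$,
\beq\label{eq:dual}
dV_k=(m_k-m_{k+1})\,dt+i\big(\xi_k\,dW^k-\xi_k^\dag\,d\overline W^k\big),\qquad\xi_k=v_{k+1}^\dag v_k .
\eeq
For $r=1$, the $\mu_j$ form a Brownian energy process~\cite{GKR} with absorbing ends.

The total weight $\sum_j\mu_j$ is non-increasing, and the means $\E\mu_j$ solve a discrete heat equation with absorption. Hence $v(t)\to0$ almost surely, and every $V_k$ tends to $X_\infty$. Taking $v=1$ shows that the steady law is unique. For general $v$, the steady block $v^\dag Gv$ has the law of $X_\infty$. We also record that
\beq\label{eq:abs}
\int_0^\infty(\gamma_a\mu_1+\gamma_b\mu_L)\,dt=r .
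\eeq

\section{Proof of the determinant formula}

Fix $r$ and $B<1$. The function $f(V)=-\log\det(1-BV)$ is smooth on a neighbourhood of $\{0\le V\le1\}$. No constant below depends on $L$ or on the configuration. We write
\[ \nu_k=\tfrac12(\mu_k+\mu_{k+1}),\qquad\cV=\sum_{k=1}^{L-1}\nu_k^2,\qquad\text{so that}\quad\sum_j\mu_j^2\le4\cV . \]

{\bf Local calculus.--} We use exponential martingales, as is usual for large deviations of particle systems~\cite{KOV}. For a smooth real function $S(V_0,\dots,V_L)$, the process $\exp(S-\int_0^t\cU(S)\,dt')$ is a martingale, where
\beq\label{eq:U}
\cU(S)=\sum_{k=1}^{L-1}\Big(\partial_kS[m_k-m_{k+1}]+\partial_k^2S[\xi_k,\xi_k^\dag]+|\partial_kS[\xi_k]|^2\Big)-\gamma_a\partial_0S[m_1]+\gamma_b\partial_LS[m_L].
\eeq
Here $\partial_k$ is the derivative in $V_k$, extended complex linearly. The map $S\mapsto\cU(S)$ is convex.

For a smooth function $s(V,V')$, put $s_j=s(V_{j-1},V_j)$ and $J_j=(\partial_V+\partial_{V'})s_j[m_j]$. With $\tilde s=s_k+s_{k+1}$, define
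\[
\cD_ks=\partial_k\tilde s[m_k-m_{k+1}]+\partial_k^2\tilde s[\xi_k,\xi_k^\dag]-J_k+J_{k+1},\qquad Q_ks=|\partial_k\tilde s[\xi_k]|^2,\qquad u_k(s)=\cD_ks+Q_ks .
\]
The $J$'s telescope, so $\cU(\sum_{j=1}^Ls_j)=\sum_ku_k(s)+O(\mu_1+\mu_L)$. The first order part of $\cD_ks$ equals
\[ (\partial_Vs_{k+1}-\partial_Vs_k)[m_k]+(\partial_{V'}s_{k+1}-\partial_{V'}s_k)[m_{k+1}], \]
and $\|\xi_k\|\le\nu_k$. Hence $\cD_ks$ and $Q_ks$ are $O(\nu_k^2)$. Note that $\cD_k$ is linear and $u_k$ is convex.

If $s=F(\tau)$ depends only on $\tau=\frac12\Tr(V+V')$, then $\tau_k-\tau_{k+1}=\nu_k$ and
\beq\label{eq:mid}
\cD_ks=-\nu_k\big(F'(\tau_k)-F'(\tau_{k+1})\big)+\zeta\big(F''(\tau_k)+F''(\tau_{k+1})\big),\qquad Q_ks=\zeta\big(F'(\tau_k)+F'(\tau_{k+1})\big)^2,
\eeq
with $\zeta=\frac14|\Tr\,\xi_k|^2\le\frac14\mu_k\mu_{k+1}\le\frac14\nu_k^2$.

\medskip
{\bf Three local estimates.--} (a) For $s_*=\tau^2/(8r^2)$, formula (\ref{eq:mid}) and $0\le\tau\le r$ give
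\beq\label{eq:a}
u_k(s_*)\le-\nu_k^2/(16r^2).
\eeq

(b) Let $s_0=\frac12(f(V)+f(V'))-\frac14(f(V)-f(V'))^2$. Then
\beq\label{eq:b}
u_k(s_0)=O(\nu_k^3).
\eeq
To see this, set $\Phi=(1-BV_k)^{-1}B$ and
\beq\label{eq:abd}
\alpha=v_k\Phi v_k^\dag,\qquad\beta=v_{k+1}\Phi v_{k+1}^\dag,\qquad\delta=v_k\Phi v_{k+1}^\dag .
\eeq
At $V_k$ we have $f'[m]=\Tr(\Phi m)$ and $f''[m,m']=\Tr(\Phi m\Phi m')$. Since the weights have rank one,
\[ f''[m_k,m_k]=\alpha^2,\qquad f''[m_{k+1},m_{k+1}]=\beta^2,\qquad f''[\xi_k,\xi_k^\dag]=\alpha\beta,\qquad f'[\xi_k]=\delta . \]
Up to $O(\nu_k^3)$, the first term of $s_0$ contributes $-\frac12(\alpha-\beta)^2$ to $\cD_ks_0$, the second contributes $\frac12(\alpha-\beta)^2-|\delta|^2$, and $Q_ks_0=|\delta|^2$. These add up to zero.

(c) Let $\varphi(Z)=\frac14\log\log(K/Z)$ with $K=(r+1)e^{\lambda_0}$, where $\lambda_0$ is a large absolute constant. Let $0<\epsilon\le1$, and let $\tau^\pm$ be constants with $r\ge\tau^+\ge\Tr V_{k-1}$ and $\Tr V_{k+1}\ge\tau^-\ge0$. Then
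\beq\label{eq:c}
u_k\big(\varphi(\epsilon+\tau^+-\tau)\big)\le0,\qquad u_k\big(\varphi(\epsilon+\tau-\tau^-)\big)\le0 .
\eeq
The two bounds are mirror images, so we prove the first. Put $Z=\epsilon+\tau^+-\tau_k\ge\mu_k/2$, and
\[ y=\nu_k/Z,\qquad\sigma=\zeta/Z^2,\qquad\lambda=\log(K/Z),\qquad\lambda'=\lambda-\log(1+y)\ge\lambda_0 . \]
At $Z$ we have $\varphi'=-1/(4Z\lambda)$ and $\varphi''+2\varphi'^2=(1-\frac1{2\lambda})/(4Z^2\lambda)$. The same formulas hold at $Z(1+y)$ with $\lambda'$ in place of $\lambda$. Using $(a+b)^2\le2a^2+2b^2$ in (\ref{eq:mid}),
\[
4\lambda\,u_k\le-\frac{y^2}{1+y}+\sigma\Big(1+\frac1{(1+y)^2}-\frac1{2\lambda}\Big)+\frac{\log(1+y)}{\lambda'}\Big(\frac y{1+y}+\frac\sigma{(1+y)^2}\Big).
\]
The right side increases with $\sigma$, and $\sigma\le x(y-x)$ with $x=\mu_k/(2Z)\le1$.

If $y\le2$, then $\sigma\le y^2/4$. The right side is at most $-y^2/18+2y^2/\lambda'$, which is $\le0$ for $\lambda_0\ge36$.

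If $y\ge2$, then $\sigma\le y-1$, and the right side is at most
\[ -\frac2{(1+y)^2}-\frac{y-1}{2\lambda}+\frac{2\log(1+y)}{\lambda'} . \]
Since $\lambda\le\lambda'(1+\log(1+y))$, the second term outweighs the third beyond an absolute constant $y_0$. For $y\le y_0$, the first term outweighs the third once $\lambda_0$ is large. This proves (\ref{eq:c}).

\medskip
{\bf Patching over many scales.--} Let $p=(V^+,V^-)$ be a pair of Hermitian matrices, and write $\tau^\pm=\Tr V^\pm$ and $z=\tau^+-\tau^-$. A {\it patch} is a real function $\chi(V,V';p)$, smooth on a neighbourhood of the compact convex set $\{1\ge V^+\ge V\ge V'\ge V^-\ge0\}$, such that:
\begin{itemize}
\item[(i)] $\chi=0$ when $z$ is below some positive threshold;
\item[(ii)] $\chi(V^+,V^+;p)=\chi(V^-,V^-;p)=0$ identically in $p$.
\end{itemize}
Extend the chain by $V_k=V_0$ for $k<0$ and $V_k=V_L$ for $k>L$. For $\ell=2^n$ with $n\ge1$, define $p_j^n$ by
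\[ V_j^\pm=\frac1\ell\sum_{\ell<d\le2\ell}V_{j\mp d} . \]
The corresponding $z_k^n$ is non-decreasing in $n$, and $z_k^n\ge2\nu_k$.

Take $\chi_1,\dots,\chi_{2N}$ from a fixed finite list of patches, which may include $0$. Set
\beq\label{eq:S}
S=\sum_{j=1}^L\Big(s_0(V_{j-1},V_j)+\frac1N\sum_n\chi_n(V_{j-1},V_j;p_j^n)\Big),\qquad
s^{(k)}=s_0+\frac1N\sum_n\chi_n(\cdot,\cdot\,;p_k^n).
\eeq
In $s^{(k)}$, the parameters $p_k^n$ are frozen when derivatives are taken. We claim that
\beq\label{eq:patch}
S=\sum_{k=0}^Lf(V_k)+O_N(1),\qquad\cU(S)=\sum_{k=1}^{L-1}u_k(s^{(k)})+O(\cV/N)+O_N(\mu_1+\mu_L).
\eeq
The constants may depend on the list of patches. Only those marked $O_N$ depend on $N$.

For the proof, fix $n$ and write $\chi_{(j)}=\chi_n(V_{j-1},V_j;p_j^n)$, with $\chi_{(j)}=0$ outside the chain. Let $\partial_\pm$ be the derivatives in $V^\pm$. By (i), each derivative of $\chi$ is $O(z)$. By (ii), $\chi$, $\partial_+\chi$ and $\partial_+^2\chi$ vanish at $V=V'=V^-$. They are therefore $O(z\,\Tr(V-V^-))$. Similarly, $\partial_-\chi$ and $\partial_-^2\chi$ are $O(z\,\Tr(V^+-V'))$.

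In particular $\sum_j|\chi_{(j)}|=O(\ell)$. Also $\sum_j(f(V_{j-1})-f(V_j))^2=O(1)$, so the first claim follows.

For the second claim, introduce the weight in an annulus and the maximal function,
\[
R_n(k)=\sum_{\ell\le|i-k|\le4\ell}\mu_i,\qquad\mu^*_k=\sup_{d\ge0}\frac1{2d+1}\sum_{|i-k|\le d}\mu_i .
\]
Then $\sum_nR_n(k)\le3r$ and $\nu_k=O(\mu_k^*)$. The Hardy--Littlewood inequality gives $\sum_k\mu_k^{*2}=O(\sum_j\mu_j^2)=O(\cV)$. A bulk variable $V_k$ enters $\sum_j\chi_{(j)}$ in two ways, and no single term involves both.

First, it enters through the parameters. The resulting gradient is
\[
H_k=\frac1\ell\sum_{\ell<j-k\le2\ell}\partial_+\chi_{(j)}+\frac1\ell\sum_{\ell<k-j\le2\ell}\partial_-\chi_{(j)} .
\]
Consider the terms which occur in $H_k$ or $H_{k-1}$. For $j>k$ we have $\Tr(V_{j-1}-V_j^-)\le R_n(k)$. For $j<k$ we have $\Tr(V_j^+-V_j)\le R_n(k)$. In both cases $z_j^n\le\min(r,9\ell\mu_k^*)$. Hence $H_k$ and the corresponding second derivative are $O(R_n(k))$. The difference $H_k-H_{k-1}$ has only four terms, so it is $O(R_n(k)\mu_k^*)$. We sum $\sum_kH_k[m_k-m_{k+1}]$ by parts. The contribution to the part of (\ref{eq:U}) that is linear in $S$ is then
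\beq\label{eq:err}
O\Big(\sum_kR_n(k)\,\mu_k^{*2}\Big)+O(\mu_1+\mu_L).
\eeq

Second, $V_k$ enters directly in $\chi_{(k)}$ and $\chi_{(k+1)}$. We have $\|p^n_{k+1}-p^n_k\|=O(R_n(k)/\ell)$, and $z\le9\ell\mu_k^*$ on the segment joining these two points. Replacing $p_{k+1}^n$ by $p_k^n$ thus changes the first two derivatives of $\chi_{(k+1)}$ by $O(R_n(k)\mu_k^*)$. We make this replacement in the $k$th term of (\ref{eq:U}) and in $J_{k+1}$. After telescoping, the linear part is $\sum_k\cD_k\chi_n(\cdot,\cdot\,;p_k^n)$, again up to (\ref{eq:err}).

Now sum over $n$ with weight $1/N$. The first term of (\ref{eq:err}) becomes $O(\cV/N)$. The same bounds show that $\partial_kS$ and $\partial_k(s^{(k)}_k+s^{(k)}_{k+1})$ are both $O(1)$ and differ by $O(1/N)$. So the quadratic term of (\ref{eq:U}) is $Q_ks^{(k)}+O(\nu_k^2/N)$. Finally, $\partial_0S$ and $\partial_LS$ are $O_N(1)$. This proves (\ref{eq:patch}).

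\medskip
{\bf Patches for the upper bound.--} Fix a small $\eta>0$. Let $\theta(z)\in[0,1]$ be smooth, with $\theta=0$ for $z\le\eta$ and $\theta=1$ for $z\ge2\eta$. Since $\varphi(0^+)=\infty$, we can choose $\epsilon$ so that $\varphi(\epsilon)-\varphi(\eta/2)>\max f-\min f$. For $z\ge\eta/2$ define
\[
s_1=C(p)+\varpi\,\varphi(\epsilon+\tau^+-\tau)+(1-\varpi)\,\varphi(\epsilon+\tau-\tau^-),\qquad
2\varpi-1=\frac{f(V^+)-f(V^-)}{\varphi(\epsilon)-\varphi(\epsilon+z)} .
\]
Then $0\le\varpi\le1$, and one choice of $C(p)$ gives $s_1(V^\pm,V^\pm;p)=f(V^\pm)$ for both signs. As $s_0(V,V)=f(V)$, the function $\theta(z)(s_1-s_0)$ is a patch. Use it for $n\le N$, take $\chi_n=0$ for $n>N$, and call the resulting function $S^+$.

Up to a constant, $s^{(k)}$ is a convex combination of $s_0$ and of functions covered by (\ref{eq:c}). The weight of $s_0$ is zero if $\nu_k\ge\eta$. By convexity and (\ref{eq:b}),
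\beq\label{eq:up}
u_k(s^{(k)})\le C_1\eta\,\nu_k^2,
\eeq
where $C_1$ depends only on $r$ and $B$.

\medskip
{\bf Patches for the lower bound.--} Choose $C_0\ge1$ with $|\cD_ks_0|\le C_0\nu_k^2$ and $Q_ks_0\le C_0^2\nu_k^2$. Put $\kappa=12C_0$, and assume that $e^{\kappa\eta}\le3/2$. Define
\[
F_1=K_1(\tau^+-\tau)(\tau-\tau^-),\qquad F_2=\cosh\frac{\kappa z}2-\cosh\kappa\Big(\tau-\frac{\tau^++\tau^-}2\Big).
\]
Use the patch $\theta(z)F_1$ for $n\le N$ and the patch $\theta(2z)F_2$ for $N<n\le2N$. Call the resulting function $S^-$.

By (\ref{eq:mid}), we always have $\cD_kF_1\ge K_1\nu_k^2$ and $|\cD_kF_2|\le C_2\nu_k^2$, where $C_2$ depends only on $\kappa$ and $r$. We take $K_1=C_0+C_2$.

Suppose that $\nu_k<\eta$. Let $w\ge\kappa^2$ be the minimum of $-F_2''$ on $[\tau_{k+1},\tau_k]$. On this interval $-F_2''\le3w/2$ and $|F_2'|\le|F_2''|/\kappa$. Therefore $\cD_kF_2\ge w\nu_k^2/4$ and $Q_kF_2\le(3w\nu_k/2\kappa)^2$. It follows that
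\beq\label{eq:F2}
\cD_kF_2\ge C_0\nu_k^2,\qquad\cD_kF_2\ge2\sqrt{Q_ks_0\;Q_kF_2}\qquad(\nu_k<\eta).
\eeq
There are three cases.
\begin{enumerate}
\item If $\nu_k\ge\eta$, all the cutoffs equal $1$. Then $u_k(s^{(k)})\ge\cD_ks^{(k)}\ge(K_1-C_0-C_2)\nu_k^2=0$.
\item If $\nu_k<\eta$ and $z_k^N\ge\eta$, all the cutoffs with $n>N$ equal $1$. The first bound in (\ref{eq:F2}) gives $u_k(s^{(k)})\ge\cD_ks^{(k)}\ge0$.
\item If $z_k^N<\eta$, then $\nu_k<\eta$ and all the cutoffs with $n\le N$ vanish. Expand the square in $Q_ks^{(k)}$, and apply the second bound in (\ref{eq:F2}) to each cross term. This gives $u_k(s^{(k)})\ge u_k(s_0)$.
\end{enumerate}
By (\ref{eq:b}), in every case
\beq\label{eq:low}
u_k(s^{(k)})\ge-C_1\eta\,\nu_k^2 .
\eeq

{\bf End of the proof.--} Fix $0<\omega<1$. Choose first $\eta$ small and then $N$ large. By (\ref{eq:patch}), (\ref{eq:up}) and (\ref{eq:low}),
\[ \pm\,\cU(S^\pm)\le\frac{\omega\,\cV}{32r^2}+O_\omega(\mu_1+\mu_L). \]
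Let $S_*=\sum_js_*(V_{j-1},V_j)$ and $\hat S^\pm=(1\mp\omega)S^\pm\pm\omega S_*$. Convexity gives
\[
\cU(\hat S^+)\le(1-\omega)\,\cU(S^+)+\omega\,\cU(S_*),\qquad\cU(\hat S^-)\ge(1+\omega)\,\cU(S^-)-\omega\,\cU(S_*).
\]
With (\ref{eq:a}), this yields $\pm\,\cU(\hat S^\pm)\le O_\omega(\mu_1+\mu_L)$. By (\ref{eq:abs}), the time integral of the right side is bounded by a deterministic constant. The martingale property and bounded convergence give
\[ \pm\Big(\log\E\,e^{\hat S^\pm(t=\infty)}-\hat S^\pm(t=0)\Big)\le O_\omega(1). \]
On all configurations, $\hat S^\pm=\sum_kf(V_k)+O(\omega L)+O_\omega(1)$, where the first constant depends only on $r$ and $B$. At $t=0$ we have $V_k=v^\dag P_kv$, and at $t=\infty$ we have $V_k=X_\infty$. Letting $L\to\infty$ and then $\omega\to0$ proves (\ref{eq:det}).

\section{The rate function}

{\bf Proof of (\ref{eq:ldp}).--} Write $f_B(g)=-\log\det(1-Bg)$ and $\Lambda(B)=\int_0^1f_B(\Pi(x))\,dx$. With $1-B=Y(1-Y)^{-1}$ we have $d(Y,g)=\det(1-Y)\det(1-Bg)$. Hence $I(g)=\sup_{B<1}(f_B(g)-\Lambda(B))$.

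On a compact metric space, every sequence of laws has a subsequence that obeys a large deviation principle~\cite{DZ}. It therefore suffices to show that the rate function $I'$ of any such subsequence equals $I$. Varadhan's lemma~\cite{DZ} and (\ref{eq:det}) give
\[ \Lambda(B)=\max_g\big(f_B(g)-I'(g)\big)\qquad\text{for all }B<1 . \]
Thus $I'\ge I$. If $g$ attains the maximum for a given $B$, then $B'\mapsto\Lambda(B')-f_{B'}(g)$ is minimal at $B'=B$. So
\beq\label{eq:stat}
g(1-Bg)^{-1}=\int_0^1dx\,\Pi(1-B\Pi)^{-1}.
\eeq
The left side is injective in $g$. Equation (\ref{eq:stat}) therefore has a unique solution $g_B$, and
\beq\label{eq:gB}
I'(g_B)=I(g_B)=f_B(g_B)-\Lambda(B).
\eeq

We need three properties of $d$ on $0\le Y,g\le1$. First, $0\le d\le1$. Second, $d>0$ if $0<g<1$. Third, for $0<\varrho<1$ and $g_\varrho=\varrho g+(1-\varrho)/2$,
\beq\label{eq:shrink}
d(Y,g_\varrho)=d(Y_\varrho,g)\ge\varrho^{r/2}\,d(Y,g).
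\eeq
These follow from $d=2^{-r}\prod_i|1+\lambda_i|$, where the $\lambda_i$ are the eigenvalues of the contraction $(2Y-1)(2g-1)$. For the third we use $|1+\varrho\lambda|^2\ge\varrho|1+\lambda|^2$ when $|\lambda|\le1$.

Let $0<g<1$, and assume first that $\Pi=1$ on $[0,\varepsilon]$ and $\Pi=0$ on $[1-\varepsilon,1]$. The functional in (\ref{eq:ldp}) is at most $\varepsilon\log\det(Y(1-Y))+{\rm const}$. Its maximum is thus attained at some $0<Y<1$. There (\ref{eq:stat}) holds, so $I'(g)=I(g)$ by (\ref{eq:gB}).

For general $\Pi$, delete the rows of $v$ within $\varepsilon L$ of the ends and orthonormalise again. Here $\varepsilon$ and $1-\varepsilon$ are continuity points of $\Pi$. The new orbitals have a profile $\Pi_\varepsilon$ and, by the previous case, a rate function equal to the corresponding $I_\varepsilon$ on $0<g<1$. As $\varepsilon\to0$, we have $\Pi_\varepsilon\to\Pi$ almost everywhere. The block $v^\dag Gv$ changes by a deterministically bounded amount, which tends to zero when $L\to\infty$ and then $\varepsilon\to0$. Since $I'$ is lower semicontinuous, $I'(g)\le\liminf_\varepsilon I_\varepsilon(g)$.

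Along a subsequence, the maximisers for $I_\varepsilon(g)$ converge to some $0\le Y\le1$. Fatou's lemma bounds $\liminf_\varepsilon I_\varepsilon(g)$ by the functional of (\ref{eq:ldp}) at this $Y$. Applying (\ref{eq:shrink}) to $Y$ and letting $\varrho\to1$ shows that this value is at most $I(g)$. Hence $I'(g)=I(g)$.

For $g$ on the boundary, (\ref{eq:shrink}) gives $I'(g)\le\liminf_{\varrho\to1}I(g_\varrho)\le I(g)$. This completes the proof.

\medskip
{\bf Proof of (\ref{eq:sites}).--} Here $\Pi(x)$ projects on the indices $q$ with $x_q>x$. Write $1-B=UU^\dag$ and $g(1-g)^{-1}=T^\dag T$, with $U$ and $T$ upper triangular. Then $\det(1-B\Pi(x))$ is a trailing principal minor of $UU^\dag$, so $\Lambda(B)=-\sum_qx_q\log|U_{qq}|^2$. With $U'=TU$ we have $\det(1-Bg)=\det(1-g)\det(1+U'U'^\dag)$. Therefore
\[
I(g)=-\log\det(1-g)-\sum_qx_q\log|T_{qq}|^2+\sup_{U'}\Big(\sum_qx_q\log|U'_{qq}|^2-\log\det(1+U'U'^\dag)\Big).
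\]
By the Cauchy--Binet formula, $\det(1+U'U'^\dag)\ge\prod_q(1+|U'_{qq}|^2)$, with equality for diagonal $U'$. The supremum is thus the constant in (\ref{eq:sites}). Finally, $g-P_q=((1-P_q)T^\dag T-P_q)(1-g)$, which gives
\beq\label{eq:minor}
w_q=\det(1-g)\prod_{p\le q}|T_{pp}|^2 .
\eeq
So $w_0=\det(1-g)$ and $|T_{qq}|^2=w_q/w_{q-1}$, and (\ref{eq:sites}) follows.

\medskip
{\bf Proof of (\ref{eq:F}) and (\ref{eq:series}).--} Orthonormalising the matrix with rows $\psi(j/L)/\sqrt L$ changes it by $o(1)$ in norm. Hence $\Tr(AG)=L\,\Tr(\sA\,v^\dag Gv)+o(L)$ uniformly in $G$, and Varadhan's lemma gives (\ref{eq:F}).

Taking $B=0$ above shows that the only zero of $I$ is $\bar\Pi=\int\Pi\,dx$. The map $B\mapsto g_B$ is analytic. Its derivative at $0$ is $B\mapsto\int(\Pi-\bar\Pi)B(\Pi-\bar\Pi)\,dx$. This derivative is invertible, because its quadratic form
\[ \iint dx\,dy\,\big(\min(x,y)-xy\big)\,|\psi(x)B\psi(y)^\dag|^2 \]
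is positive definite. By (\ref{eq:gB}), $I$ is analytic near $\bar\Pi$, and its gradient at $g=g_B$ is $(1-Bg)^{-1}B$.

For small $\sA$, a maximiser in (\ref{eq:F}) is close to $\bar\Pi$. It is therefore some $g=g_B$ with $\sA=(1-Bg)^{-1}B$. Then $1-B\Pi=(1-Bg)(1-\sA(\Pi-g))$, and (\ref{eq:stat}) becomes
\[
\int_0^1dx\,(\Pi-g)\big(1-\sA(\Pi-g)\big)^{-1}=0 .
\]
By the implicit function theorem, this equation has a unique solution $g(\sA)$ near $\bar\Pi$. The solution is analytic, and it is the gradient of $\mathfrak F$.

For invertible $\sA$, the equation reads $\int(\sA^{-1}+g-\Pi)^{-1}dx=\sA$. This is the defining relation of the matrix-valued $R$-transform of $\Pi$. Its expansion is $g=\sum_N\kappa_N(\Pi\sA,\dots,\Pi\sA,\Pi)$, where the matrix-valued free cumulants $\kappa_N$ are computed entry by entry from scalar ones~\cite{MS}. Insert $\Pi(x)=\int dx'\,{\bf1}_{[0,x']}(x)\,\psi(x')^\dag\psi(x')$, use multilinearity, and integrate along the ray from $0$ to $\sA$. The result is (\ref{eq:series}).

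\section{The kicked chain}

The duality of Section I holds for the kicked chain as well. A bulk kick acts unitarily on the rows $(v_k,v_{k+1})$, with
\[ v_{k+1}\to\sqrt{1-s}\,v_{k+1}+\sqrt s\,e^{i\phi}v_k . \]
A boundary kick multiplies $v_1$ or $v_L$ by $\sqrt{1-s}$. It sends $V_0\to V_0-sm_1$ or $V_L\to V_L+sm_L$, respectively. The jumps have intensity $(ds/s)(d\phi/2\pi)$. After averaging over $\phi$, a jump changes a smooth function by $O(s)$, so the generator is well defined.

\medskip
{\bf Proof of (\ref{eq:MK}).--} Let $D_k=\det(1-BV_k)>0$. We show that $\prod_{k=0}^LD_k^{-1}$ is a martingale. A kick on the edge $(k,k+1)$ changes only $D_k$. In the notation (\ref{eq:abd}), the rank one determinant formula gives
\[ \lambda:=D_{k-1}D_{k+1}/D_k^2=(1-\alpha)(1+\beta). \]
The kick changes $V_k$ by a matrix of rank at most two. Evaluating a $2\times2$ determinant, the new value $D_k'$ satisfies
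\[
D_k'/D_k=1-s(\alpha-\beta)-2\sqrt{s(1-s)}\,{\rm Re}(e^{i\phi}\delta)-s(\alpha\beta-|\delta|^2)=s\big(\lambda+|\zeta-\delta|^2\big),
\]
where now $\zeta=\sqrt{(1-s)/s}\,e^{-i\phi}$. In this variable $s=1/(1+|\zeta|^2)$, and the intensity is $s\,d^2\zeta/\pi$. The logarithmic growth rate of the mean of $D_k^{-1}$ is therefore
\[
\lim_{R\to\infty}\int_{|\zeta|<R}\frac{d^2\zeta}\pi\Big(\frac1{\lambda+|\zeta-\delta|^2}-\frac1{1+|\zeta|^2}\Big)=-\log\lambda=\log\frac{D_k^2}{D_{k-1}D_{k+1}} .
\]
At the left end $D_0'=D_0+s(D_1-D_0)$, and the rate is $\int_0^1(D_0/D_0'-1)\,ds/s=\log(D_0/D_1)$. At the right end it is $\log(D_L/D_{L-1})$.

These rates telescope to zero, so the product is a bounded martingale. Taking $v=1$ and $B=A$, and comparing $t=0$ with $t=\infty$, gives (\ref{eq:MK}).

\medskip
{\bf Moments.--} The term of degree $N$ in $A$ on the left of (\ref{eq:MK}) is
\[ \frac1{N!}\Tr\big(A^{\otimes N}\,\Omega\ \E\,G^{\otimes N}\big),\qquad\Omega=\sum_{\pi\in S_N}(L+1)^{\#\pi}\,\pi . \]
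On $(\mathbb C^L)^{\otimes N}$, the eigenvalues of $\Omega$ are the products $\prod_{(i,j)}(L+1+j-i)$ over the boxes of Young diagrams with at most $L$ rows. They are all positive. The operators $A^{\otimes N}$ span the commutant of $S_N$. Hence (\ref{eq:MK}) determines all moments of the bounded matrix $G$, and so its law.

The right side of (\ref{eq:MK}) equals $\exp\sum_{k}\sum_{n\ge1}\frac1n\Tr(AP_k)^n$. Comparing the coefficients of $\prod_pA_{i_{\sigma(p)}i_p}$ on both sides gives (\ref{eq:mom}).

\medskip
{\bf Proof of (\ref{eq:exact}).--} Put $y=G(1-G)^{-1}=T^\dag T$, with $T$ upper triangular with positive diagonal. Since $dG=\det(1+y)^{-2L}dy$, formula (\ref{eq:minor}) with $r=L$ turns (\ref{eq:exact}) into
\[
\prod_{q=1}^LT_{qq}^{2q}\ \det(1+y)^{-(L+1)}\ \frac{dy}{(\det y)^L}\ \propto\ \det(1+T^\dag T)^{-(L+1)}\prod_qT_{qq}\,dT_{qq}\prod_{p<q}d^2T_{pq} .
\]
This measure is finite. Indeed, integrating over the first row of $T$ gives a finite constant times the same expression with $L-1$ in place of $L$.

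Write $1-A=UU^\dag$ with $U$ upper triangular. Then $\det(1-AG)=\det(1+U^\dag yU)/\det(1+y)$. The substitution $y\to U^\dag yU$ preserves $dy/(\det y)^L$ and multiplies $T_{qq}$ by $|U_{qq}|$. Under the law (\ref{eq:exact}), we thus have
\[ \E\,\det(1-AG)^{-(L+1)}=\prod_{q=1}^L|U_{qq}|^{-2q}=\prod_{k=0}^L\det(1-AP_k)^{-1}. \]
This is (\ref{eq:MK}), which determines the law. Hence (\ref{eq:exact}) is the steady measure of the kicked chain.

\end{document}
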